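\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\C}{\mathbb C}
\newcommand{\LL}{\mathcal L}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{An exact formula for the Saito determinant on discriminant strata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Antoniou, Feigin and Strachan proved, case by case, that the determinant of the Saito metric on a stratum of a Coxeter discriminant is proportional to a product of linear forms. We prove this uniformly for all well-generated complex reflection groups, with multiplication by the Euler field in place of the metric. We also evaluate the modulus of the proportionality constant, in terms of the digamma function and the exponents of the group and of the stabiliser of the stratum. For Coxeter groups we find the signature as well, and so obtain the determinant exactly.

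The method also gives the multiplicities for all strata of extended affine Weyl groups, and free multiarrangements on all strata of well-generated groups.
\end{abstract}

\maketitle

\section{Introduction}

The orbit space of a finite Coxeter group is a basic example of a Frobenius manifold. Its flat metric $\eta$ is due to K.~Saito \cite{Sa1}, and its multiplication to Dubrovin \cite{Du1}. All of this structure except the metric survives for well-generated complex reflection groups \cite{KaMS,KoMS}. This paper concerns its behaviour on the discriminant. We first fix the notation.

Let $V$ be a Hermitian space of dimension $n$. Let $W$ be an irreducible finite unitary reflection group in $V$ which is \emph{well generated}, that is, generated by $n$ reflections. Let $d_1\le\dots\le d_n=h$ be its degrees and $m_j=d_j-1$ its exponents. For each mirror $\Pi$ in the arrangement $\A$ of $W$ we choose a defining covector $\alpha_\Pi$ of norm $1$, and we denote by $\nu_\Pi$ the order of the pointwise stabiliser of $\Pi$.

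The orbit space $\M_W=V/W$ carries a natural Saito structure, recalled in Section~\ref{sec:formula}, with multiplication $\circ$, identity field $e$ and Euler field $E$. The only freedom in it is to rescale $e$, and $\circ$ accordingly.

A \emph{stratum} is an intersection $D$ of mirrors. We write $d=\dim D$ and denote the pointwise stabiliser of $D$ by $W_D$. As in \cite{AFS}, $\A^D$ is the set of mirrors containing $D$, and $\A_D$ is the arrangement cut out on $D$ by the other mirrors. Let $D^\circ\subset D$ be the complement of $\A_D$. For $H\in\A_D$ let $l_H\in D^*$ define $H$. Exactly one irreducible factor of $W_H$ is not contained in $W_D$, and we denote its Coxeter number by $k_H$.

We shall see that $E\,\circ$ preserves the tangent spaces of $D^\circ$. Let $E_D$ be its restriction to them. For a Coxeter group with invariant form $g$ one has $\eta(u,v)=g(E\circ u,v)$. Hence the restricted Saito metric $\eta_D$ satisfies $\det\eta_D=\det E_D$ in orthonormal coordinates.

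The main theorem of Antoniou, Feigin and Strachan \cite{AFS} is equivalent to the proportionality
\begin{equation}\label{AFS}
\det E_D\sim\prod_{H\in\A_D}l_H^{k_H}
\end{equation}
for Coxeter groups. For the classical series they use superpotentials, which also give the constant. For the exceptional groups they treat each codimension separately, partly by computer. They ask for a uniform proof, and for extensions to complex reflection groups and to extended affine Weyl groups.

To state our result, let $\psi=\Gamma'/\Gamma$ and put
\[
\varphi(\theta)=\frac{\psi(\theta)+\psi(1-\theta)}2-\psi(1),\qquad
\kappa(W)=\exp\sum_{j=1}^n\varphi\Big(\frac{m_j}h\Big).
\]
For a reducible group, $\kappa$ is the product of its values on the irreducible factors. For the trivial group $\kappa=1$.

\begin{theorem}\label{main}
Let $W$ be an irreducible well-generated reflection group. Then \eqref{AFS} holds for every stratum $D$. Moreover, there is a number $c>0$, independent of $D$, such that
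\begin{equation}\label{exact}
|\det E_D(x)|=c^{\,d}\,\frac{\kappa(W)}{\kappa(W_D)}
\prod_{\Pi\in\A\setminus\A^D}|\alpha_\Pi(x)|^{\nu_\Pi\|\alpha_\Pi|_D\|^2},\qquad x\in D^\circ.
\end{equation}
\end{theorem}

The number $c$ only records the normalisation of $e$, and one can rescale $e$ so that $c=1$. The class of groups cannot be enlarged: by Proposition~\ref{necessity}, a multiplication of this kind exists only when $W$ is well generated.

For a Coxeter group we also find the sign. Take the roots to have length $1$ and the field $e$ to be real. Let $S$ be the set of simple roots. For $I\subset S$ let $C_I$ be the open face of the fundamental chamber on which exactly the simple roots in $I$ vanish. Every stratum is conjugate to the span of some $C_I$.

\begin{theorem}\label{real}
There is a partition $S=S_+\sqcup S_-$ into two sets of mutually orthogonal roots with the following property. If $D$ is the span of $C_I$, then $\eta_D$ has signature $(|S_+\setminus I|,|S_-\setminus I|)$ on $C_I$. In real orthonormal coordinates on $D$,
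\[
\det\eta_D(x)=(-1)^{|S_-\setminus I|}\,c^{\,d}\,\frac{\kappa(W)}{\kappa(W_D)}
\prod_{\alpha>0,\ \alpha|_D\ne0}\alpha(x)^{2\|\alpha|_D\|^2},\qquad x\in C_I .
\]
\end{theorem}

\begin{example}
Gauss's multiplication formula gives $\sum_{j=1}^{k-1}\varphi(j/k)=-k\log k$. So if a Coxeter element has characteristic polynomial $\prod_k(z^k-1)^{a_k}$, then $\kappa(W)=\prod_kk^{-ka_k}$. This gives
\begin{gather*}
\kappa(A_n)=(n+1)^{-(n+1)},\quad \kappa(B_n)=(4n)^{-n},\quad \kappa(D_n)=4^{-n}(n-1)^{-(n-1)},\\
\kappa(E_6)=2^{-12}3^{-9},\quad\kappa(E_7)=2^{-14}3^{-15},\quad\kappa(E_8)=2^{-16}3^{-12}5^{-10},\\
\kappa(F_4)=2^{-12}3^{-6},\quad\kappa(G_2)=2^{-4}3^{-3}.
\end{gather*}
In type $A_n$, let the coordinates take the values $z_0,\dots,z_d$ on $D$ with multiplicities $n_0,\dots,n_d$. For $c=2^{h/2}$, formula \eqref{exact} reads
\[
|\det E_D|=h^{-h}\prod_an_a^{n_a}\prod_{a<b}|z_a-z_b|^{n_a+n_b}.
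\]
After multiplication by the Gram determinant of $g$ in the coordinates $z_1,\dots,z_d$, this agrees with \cite[Section 4.1]{AFS}.
\end{example}

We deduce the multiplicities in \eqref{AFS} from a local statement, Theorem~\ref{local}. It applies also to the Frobenius manifolds of extended affine Weyl groups constructed by Dubrovin and Zhang \cite{DZ}. There the affine Weyl group acts on $\mathfrak h\oplus\C$, trivially on the second summand, with mirrors $\alpha(x)\in2\pi\ii\mathbb Z$.

Brini and van Gemst \cite{BvG} recently showed that, on the strata through the origin, $\det\eta_D$ is a unit times a product of powers of the functions $\sinh(\alpha/2)$. Their proof is by cases and uses a computer. They observe that the exponents are not the Coxeter numbers of \cite{AFS}. The next result gives a closed formula for the exponents and covers all strata. It also shows that the Coxeter numbers reappear once one uses stabilisers in the affine group.

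\begin{theorem}\label{affine}
Let $D$ be any non-empty intersection of affine mirrors, and let $D_0$ be its direction space. The order of $\det\eta_D$ along each hyperplane $H$ cut out on $D$ by a mirror is the Coxeter number $k_H$, defined by the finite groups $W_D\subset W_H$. Moreover,
\[
\det\eta_D\sim\exp(\ell)\prod_{\alpha>0,\ \alpha|_{D_0}\neq0}\Big(\sinh\frac{\alpha(x)}2\Big)^{2\|\alpha|_{D_0}\|^2/\|\alpha\|^2}
\]
for some linear function $\ell$.
\end{theorem}

Finally, for a multiplicity $\mathbf m\colon\A_D\to\mathbb Z_{\ge0}$ let $\Der(\A_D,\mathbf m)$ be the module of polynomial vector fields $\chi$ on $D$ such that $l_H^{\mathbf m(H)}$ divides $\chi(l_H)$ for all $H$. Write $\mathbf k(H)=k_H$. The arrangement $\A_D$ is free \cite{OT2,HR}; let $b_1,\dots,b_d$ be its exponents.

\begin{theorem}\label{free}
Let $W$ be as in Theorem~\ref{main} and let $m\ge0$ be an integer. For every $\epsilon\colon\A_D\to\{0,1\}$ there is a module isomorphism $\Der(\A_D,\epsilon)\to\Der(\A_D,m\mathbf k+\epsilon)$ raising degrees by $mh$. In particular, $(\A_D,m\mathbf k)$ is free with exponents $mh,\dots,mh$, and $(\A_D,m\mathbf k+1)$ is free with exponents $mh+b_j$.
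\end{theorem}

A conjecture of Douvropoulos of this kind for Coxeter groups is reported in \cite{AFS}, and Douvropoulos and Bernardi \cite{DB} have since constructed free multiplicities on all restrictions of Weyl arrangements. The case $D=V$ is treated in \cite{Te,Yo} for Coxeter groups and in \cite{HMRS} for well-generated groups. Our contribution here is the case of proper strata of non-real groups.

Section~\ref{sec:degrees} expresses the numbers $k_H$ through the mirrors. Section~\ref{sec:local} contains the local theory and the proof of Theorem~\ref{affine}. In Section~\ref{sec:formula} we prove Theorem~\ref{main}. The main step is to compute the logarithmic Laplacian of the Hermitian metric of $V$ along the lines parallel to $e$. Theorems~\ref{real} and~\ref{free} are proved in Sections~\ref{sec:real} and~\ref{sec:free}. No case distinctions are made, although some of the facts quoted for non-real groups rest on the classification.

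\section{Multiplicities of linear factors}\label{sec:degrees}

In this section $W$ is any finite unitary reflection group. By Steinberg's theorem, stabilisers of points are again reflection groups. Let $P_\Pi$ be the orthogonal projector onto $\Pi^\perp$. If $W$ is irreducible of rank $r$, Schur's lemma gives
\begin{equation}\label{schur}
\sum_{\Pi}\nu_\Pi P_\Pi=h(W)\cdot\mathrm{Id},\qquad h(W):=\frac1r\sum_\Pi\nu_\Pi .
\end{equation}
We call $h(W)$ the Coxeter number. For a well-generated group it is the largest degree, and this degree occurs only once (see \cite[Section 2]{Be}). The next lemma is an instance of the restriction of Dunkl systems \cite{CHL}.

\begin{lemma}\label{weights}
Let $H\in\A_D$, and let $P_H$ be the orthogonal projector onto the line $D\cap H^\perp$. This line lies in the reflection representation $V_0$ of one irreducible factor $W_0$ of $W_H$, and the other factors lie in $W_D$. With $k_H=h(W_0)$ we have
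\[
\sum_{\Pi\cap D=H}\nu_\Pi P_\Pi v=k_HP_Hv\quad(v\in D),\qquad
\sum_{\Pi\cap D=H}\nu_\Pi\|\alpha_\Pi|_D\|^2=k_H .
\]
If $W$ is irreducible, then $\sum_Hk_H=h(W)\,d$.
\end{lemma}

\begin{proof}
Let $V=H\oplus\bigoplus_iV_i$ be the decomposition given by the factors of $W_H$. The group $W_D$ is generated by reflections of $W_H$, so $D=H\oplus\bigoplus_i(D\cap V_i)$. Since $\dim D/H=1$, only one space $D\cap V_i$ is non-zero. Now apply \eqref{schur} to each factor, noting that $P_\Pi v=0$ if $\Pi\supset D$. This gives the first identity, and its trace is the second. Summing over $H$ and using \eqref{schur} for $W$ gives the last claim.
\end{proof}

\section{Multiplication on discriminant strata}\label{sec:local}

Let a group $W$ act effectively and properly discontinuously on a connected complex manifold $\N$ of dimension $n$. Suppose that each stabiliser $W_p$ acts on $T_p\N$ as a reflection group. Then $\M=\N/W$ is a manifold. Let $\varpi\colon\N\to\M$ be the quotient map and $\Sigma$ its branch divisor. A \emph{linear chart} at $p$ is a chart centred at $p$ in which $W_p$ is linear and unitary.

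A stratum $D$ is the component through $p$ of the fixed set of some $W_p$. We write $W_D=W_p$ and $d=\dim D$, and let $D^\circ\subset D$ be the set of points with this stabiliser. Each component $H$ of $D\setminus D^\circ$ is a hypersurface in $D$. We define $k_H$ by Lemma~\ref{weights} in a linear chart at a generic point of $H$.

Suppose that $T\M$ has a holomorphic commutative associative multiplication with identity $e$, and that $E$ is a holomorphic vector field. Put $U=E\,\circ$ and $\Delta=\det U$. We make two assumptions.
\begin{itemize}
\item[(A)] Near a generic point there are coordinates $u_a$ such that $\partial_{u_a}\circ\partial_{u_b}=\delta_{ab}\partial_{u_a}$ and $E=\sum u_a\partial_{u_a}$.
\item[(B)] The function $\Delta$ is a reduced equation of $\Sigma$.
\end{itemize}
Condition (A) says that $\M$ is a generically semisimple $F$-manifold with Euler field \cite{He}.

Let $T'\subset T\M$ be the ideal generated by a local holomorphic idempotent, and put $\Delta'=\det U|_{T'}$. For every vector field $Z$ we have
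\begin{equation}\label{trace}
(E\circ Z)(\Delta')=\tr(Z\circ|_{T'})\,\Delta' .
\end{equation}
Indeed, at a generic point $\Delta'$ is a product of some of the $u_a$, and $E\circ Z=\sum u_aZ(u_a)\partial_{u_a}$.

Take $T'=T\M$. By (B) and Saito's criterion, the fields $E\circ Z$ are exactly the fields tangent to $\Sigma$ (cf.\ \cite[Section 4.1]{He}). These in turn are locally the images of the $W_p$-invariant holomorphic fields on $\N$ \cite[Chapter 6]{OT}.

\begin{lemma}\label{kernel}
Let $p\in D^\circ$ and $q=\varpi(p)$. Then $\im U(q)=d\varpi(T_pD)$ and $T_q\M=\ker U(q)\oplus\im U(q)$.
\end{lemma}

\begin{proof}
The values at $p$ of invariant fields fill the fixed space $T_pD$. This proves the first claim.

Decompose the algebra $T_q\M$ into local algebras $A_j$. Their identities extend to holomorphic idempotents near $q$. Hence $T\M=\bigoplus T_j$ and $\Delta=\prod\Delta_j$ with $\Delta_j=\det U|_{T_j}$. It suffices to show that $U(q)$ is zero on $A_j$ whenever $\Delta_j(q)=0$.

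In a linear chart at $p$, such a $\Delta_j$ is a unit times a non-empty product of linear forms. The radial field $\chi$ of the chart is invariant, so $\chi=E\circ Z$ for some $Z$. The value of $\chi(\Delta_j)/\Delta_j$ at $q$ is the number of these linear forms, so it is non-zero. By \eqref{trace}, the component of $Z(q)$ in $A_j$ has non-zero trace. It is therefore invertible, because $A_j$ is local. Since $E\circ Z$ vanishes at $q$, the component of $E(q)$ in $A_j$ is zero.
\end{proof}

For $\M=V/W$, the fact that $\Delta$ vanishes along $e$ to order $n-d$ at $q$ was proved differently by Bessis \cite[Section 5]{Be}.

The map $d\varpi$ is injective on $T_pD$, and by the lemma it identifies $T_pD$ with an ideal on which $U$ is invertible. This defines $E_D$. Its determinant is the sum of the principal $d\times d$ minors of $U$. So $\det E_D$ extends holomorphically to $D$ and has no zeros on $D^\circ$.

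Outside the mirrors we lift the almost dual product $u*v=E^{-1}\circ u\circ v$ of \cite{Du2} to $\N$. Let $\omega$ be the matrix-valued form with $\omega(u)v=u*v$.

\begin{lemma}\label{poles}
In a linear chart at $p$, the form $\omega-\sum_{\Pi\ni p}\nu_\Pi P_\Pi\,d\log\alpha_\Pi$ is holomorphic.
\end{lemma}

\begin{proof}
By Hartogs' theorem it suffices to work near a generic point of a mirror $\Pi$. There zero is a simple eigenvalue of $U$, by Lemma~\ref{kernel}. It extends to a holomorphic eigenvalue $u$, which is a reduced equation of $\Sigma$. The spectral projector $Q$ of $u$ is multiplication by an idempotent $\iota$. By (A), $\iota(u)=1$ and $Z\circ\iota=Z(u)\iota$ for all $Z$.

Choose coordinates $(u,y)$ in which $\iota=\partial_u$. Then $\ker Q$ is spanned by the fields $\partial_y$, and $U$ is invertible on it. With $z=u^{1/\nu_\Pi}$, the functions $(z,y)$ are coordinates on $\N$. Thus $Q$ lifts to a holomorphic projector, and $\omega-\nu_\Pi Q\,dz/z$ is holomorphic. On $\Pi$ the projector $Q$ has kernel $T\Pi$ and commutes with $W_\Pi$, so it equals $P_\Pi$.
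\end{proof}

\begin{theorem}\label{local}
Under assumptions \textup{(A)} and \textup{(B)}, the divisor of $\det E_D$ on any stratum $D$ is $\sum_Hk_HH$.
\end{theorem}

\begin{proof}
Take a linear chart at a generic point $p\in H$, and let $V_0$ be as in Lemma~\ref{weights}. The radial field $\chi_0$ of the summand $V_0$ is invariant, so $\chi_0=E\circ Z$. It restricts to $l_H\,\partial/\partial l_H$ on $D$.

By Lemma~\ref{poles} and \eqref{schur}, the operator $\omega(\chi_0)$ is holomorphic. Along $H$ it is $k_H$ times the projector onto $V_0$. It is equivariant, so it preserves $TD$ along $D$. Its trace $f$ on $TD$ is therefore holomorphic and equals $k_H$ on $H$.

The map $d\varpi$ intertwines $\omega(\chi_0)$ with $Z\,\circ$. Near a point of $\varpi(D^\circ)$, apply \eqref{trace} to the sum $T'$ of those $T_j$ on which $U$ is invertible. This gives
\[
l_H\frac{\partial}{\partial l_H}\det E_D=f\det E_D .
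\]
Hence $\det E_D$ vanishes along $H$ to order $k_H$.
\end{proof}

We shall use the following standard theorem of Zariski type. Let a reduced hypersurface in $Y\times\C$, where $Y$ is a ball or an affine space, be given by a monic polynomial of degree $k$ in the last variable. Then the fundamental group of its complement is generated by $k$ meridians in a generic fibre. The same holds with $\C$ replaced by a disc containing all the roots well inside it.

\begin{proposition}\label{necessity}
Under assumptions \textup{(A)} and \textup{(B)}, every irreducible factor of every stabiliser $W_p$ is well generated.
\end{proposition}

\begin{proof}
Let $p\in D^\circ$. By (A), the flow of $e$ for time $\lambda$ adds $\lambda$ to each eigenvalue of $U$. So by Lemma~\ref{kernel}, $\Delta$ is a unit times a Weierstrass polynomial of degree $n-d$ in the direction of $e$. The local fundamental group of $\M\setminus\Sigma$ is then generated by $n-d$ meridians. It maps onto $W_p$, with meridians going to reflections. Each reflection lies in one factor, and a factor of rank $r$ needs at least $r$ of them. The ranks add up to $n-d$, so the claim follows.
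\end{proof}

\begin{proof}[Proof of Theorem~\ref{affine}]
Take $\N=\mathfrak h\oplus\C$ and the affine Weyl group. By \cite{DZ}, the quotient is a generically semisimple Frobenius manifold whose intersection form $g$ is constant on $\N$. The determinant of the contravariant form $g$ in the basic invariants is a constant times the squared Jacobian, which is a reduced equation of $\Sigma$. Since $\eta(u,v)=g(E\circ u,v)$, assumptions (A) and (B) hold. Also $\det\eta_D\sim\det E_D$, because $g$ is non-degenerate on $D_0$.

Theorem~\ref{local} now gives the divisor of $\det\eta_D$. By Lemma~\ref{weights}, the product in the statement has the same divisor. A power of their ratio is a rational function on an algebraic torus with no zeros or poles, hence a monomial.
\end{proof}

\begin{example}
In type $E_8$, let $D\cap\mathfrak h$ be the line spanned by the fundamental coweight of the trivalent node, which has squared length $30$. Let $z$ be the corresponding simple root. The numbers of roots restricting to $jz$, for $j=1,\dots,6$, are $30,30,20,15,6,5$. Multiplying by $j^2/30$, we find that the exponents of $\sinh(jz/2)$ are $1,4,6,8,5,6$, as computed in \cite{BvG}. The orders of vanishing at $z=2\pi\ii/j$ are $30,18,12,8,5,6$. These are the Coxeter numbers of $E_8,E_7,E_6,D_5,A_4,A_5$.
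\end{example}

\section{The exact formula}\label{sec:formula}

\subsection{The natural Saito structure}
We return to an irreducible well-generated group. The following is proved in \cite{KaMS,KoMS}, and in \cite{Du1,Du2} for Coxeter groups. There are basic invariants $t^j$ of degrees $d_j$ which are flat coordinates of a homogeneous polynomial Saito structure on $\M_W$, with
\[
e=\partial_n,\qquad E=\frac1h\sum_j d_jt^j\partial_j,\qquad \partial_j=\frac{\partial}{\partial t^j}.
\]
Its almost dual connection, with parameter $1/h$, is the trivial connection of $V$.

In matrix form this reads as follows. Let $C_i$ and $U$ be the matrices of $\partial_i\,\circ$ and $E\,\circ$ in the frame $\partial_j$, so that $C_n=1$. Put $B=\diag(m_j/h)$, $J=\partial t/\partial x$ and $\xi=J^{-1}$. Then
\begin{equation}\label{okubo}
(\partial_i\xi)\,U=-\xi BC_i,\qquad \partial_iU=C_i+[B,C_i].
\end{equation}
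In particular, $U(q+\lambda e)=U(q)+\lambda$.

Thus $\Delta=\det U$ is monic in $t^n$ and has degree $nh$ on $V$. It vanishes on $\Sigma$, since otherwise \eqref{okubo} would extend $\xi$ across a mirror. Comparing degrees gives $\Delta\sim\prod\alpha_\Pi^{\nu_\Pi}$, which is (B). Since $\Delta$ is reduced and monic, $U$ has generically simple spectrum. This gives (A) \cite{He}.

The matrix $\xi U$ is polynomial on $V$, since its columns are the lifts of the fields $E\circ\partial_j$. The form $\omega$ is invariant under dilations, and a holomorphic $1$-form with this property is zero. So Lemma~\ref{poles} gives
\begin{equation}\label{omega}
\omega=\sum_{\Pi\in\A}\nu_\Pi P_\Pi\,d\log\alpha_\Pi ,
\end{equation}
a formula known from \cite{Du2,AL}. We introduce the Hermitian operator
\[
R(x)=\sum_{\Pi\in\A}\nu_\Pi P_\Pi\log|\alpha_\Pi(x)| .
\]
It is $W$-equivariant, its holomorphic differential is $\omega/2$, and $R(sx)=R(x)+h\log|s|$.

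\subsection{Lines parallel to the identity field}
Consider a line $q+\lambda e$ in $\M_W$ and a multivalued lift $x(\lambda)$ of it to $V$. We write $\xi(\lambda)=\xi(x(\lambda))$. Since $\xi(wx)=w\xi(x)$, the Hermitian matrix
\[
G(\lambda)=\xi(\lambda)^*\xi(\lambda)
\]
is single-valued. It is smooth outside the finitely many points where the line meets $\Sigma$.

\begin{lemma}\label{exponents}
Let $p\in D^\circ$ and $q=\varpi(p)$, and let $x(\lambda)\to p$ as $\lambda\to0$. Then
\[
\xi(\lambda)=\lambda^{-\Theta}F(\lambda),
\]
where $F$ is holomorphic and invertible at $0$, and $\Theta$ is a Hermitian operator with kernel $D$. The eigenvalues of $\Theta$ on $D^\perp$ are the numbers $m/h(W_i)\in(0,1)$, where $W_i$ runs over the irreducible factors of $W_D$ and $m$ over the exponents of $W_i$. Moreover, $R(x(\rho))=O(|\log\rho|)$ as $\rho\to+0$.
\end{lemma}

\begin{proof}
Write $V=D\oplus\bigoplus V_i$, and let $x_i$ be the component of $x$ in $V_i$. Let $W_i$ have rank $r_i$, Coxeter number $h_i$ and basic invariants $s_i^j$. By Proposition~\ref{necessity}, their degrees are at most $h_i$. Together with linear coordinates on $D$, the $s_i^j$ are local coordinates on $\M_W$ at $q$. So they are holomorphic in $\lambda$ and vanish at $0$.

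The discriminant of $W_i$ has degree $r_ih_i$, so it vanishes at $\lambda=0$ to order at least $r_i$. By Lemma~\ref{kernel}, $\Delta$ vanishes to order exactly $\sum r_i$. Hence each of these orders equals $r_i$.

Put $x_i(\lambda)=\lambda^{1/h_i}y_i$. The invariants of $y_i$ are holomorphic in $\lambda^{1/h_i}$, and the discriminant of $y_i$ has a non-zero limit. So $y_i$ is holomorphic in $\lambda^{1/h_i}$, and its value $y_i^0$ at $0$ is regular for $W_i$. This gives the bound on $R$.

Let $J_i$ be the Jacobi matrix of the $s_i^j$, and put $B_i=\diag\big((\deg s_i^j-1)/h_i\big)$. Then $J_i(x_i)=\lambda^{B_i}J_i(y_i)$. It follows that $\xi=O(|\lambda|^{-\theta})$ for some $\theta<1$.

The monodromy $w=(w_i)\in W_D$ of $x(\lambda)$ around $0$ satisfies $w_iy_i^0=\exp(2\pi\ii/h_i)\,y_i^0$. Since $J_i(w_iy)w_i=J_i(y)$, we get
\[
w_i=\exp(-2\pi\ii\Theta_i),\qquad \Theta_i=J_i(y_i^0)^{-1}B_iJ_i(y_i^0).
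\]
The eigenvalues of $\Theta_i$ lie in $(0,1)$, so its eigenspaces are those of the unitary operator $w_i$. Hence $\Theta_i$ is Hermitian.

Let $\Theta=0\oplus\bigoplus\Theta_i$. The matrices $F=\lambda^\Theta\xi$ and $F^{-1}=J\lambda^{-\Theta}$ are single-valued and are $o(|\lambda|^{-1})$. So both are holomorphic at $0$.
\end{proof}

Thus, near each singular point $\lambda_0$, we have
\begin{equation}\label{bounds}
G=O(|\lambda-\lambda_0|^{-2\theta}),\qquad GU=\xi^*(\xi U)=O(|\lambda-\lambda_0|^{-\theta})
\end{equation}
for some $\theta<1$.

To describe the behaviour at infinity, fix $y^0\in V$ with $t(y^0)=(0,\dots,0,1)$. This point is regular, since $\Delta(y^0)=1$. On any line there is a branch $x(\rho)=\rho^{1/h}y(\rho)$ with $y(\rho)\to y^0$ as $\rho\to+\infty$. By homogeneity,
\begin{equation}\label{infinity}
\xi(x(\rho))=\xi(y(\rho))\rho^{-B},\qquad \rho^BG(\rho\lambda)\rho^B\longrightarrow G^0(\lambda),
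\end{equation}
where $G^0$ is the matrix $G$ for $q=0$. The convergence is locally uniform on $\C^\times$, with all derivatives.

\subsection{The logarithmic Laplacian}
Call a function $f$ on $\C$ \emph{admissible} if it is smooth outside a finite set, locally integrable, and $O(|\lambda|^{-\delta})$ at infinity for some $\delta>0$. By \eqref{bounds} and \eqref{infinity}, the entries of $G$ are admissible. At a point of smoothness put
\[
\LL f(\lambda)=\frac1\pi\int_\C\frac{f(\lambda+\mu)-\mathbf 1_{|\mu|<1}f(\lambda)}{|\mu|^2}\,d^2\mu ,
\]
where $d^2\mu$ is the area element. Up to sign and a multiple of the identity, $\LL$ is the logarithmic Laplacian of \cite{CW}.

\begin{lemma}\label{scaling}
Let $f$ be admissible and $0<s<2$. Suppose that $f_\rho(\lambda)=\rho^sf(\rho\lambda)$ tends to $f_0$ locally uniformly on $\C^\times$, with all derivatives, either as $\rho\to+0$ or as $\rho\to+\infty$. Then
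\[
\rho^s\big(\LL f(\rho)-2f(\rho)\log\rho\big)\longrightarrow\LL f_0(1).
\]
If $f_0=|\lambda|^{-2\theta}$ with $0<\theta<1$, then $\LL f_0(1)=-2\varphi(\theta)$.
\end{lemma}

\begin{proof}
By a change of variable, the left-hand side is $\LL f_\rho(1)$. The hypothesis gives $f(\lambda)=O(|\lambda|^{-s})$ in a neighbourhood $O$ of $0$, respectively of $\infty$. The values of $f$ outside $O$ contribute
\[
\frac{\rho^s}{\pi}\int_{\C\setminus O}\frac{f(z)}{|z-\rho|^2}\,d^2z ,
\]
which is $O(\rho^s)$, respectively $O(\rho^{s-2})$. The rest tends to $\LL f_0(1)$ by dominated convergence; near $\mu=0$ we use the convergence of first derivatives.

For the last claim put $\gamma(z)=\Gamma(z)/\Gamma(1-z)$. For $0<\sigma<\theta$, the complex beta integral is
\[
\frac1\pi\int_\C|\mu|^{2\sigma-2}|1+\mu|^{-2\theta}\,d^2\mu=\gamma(\sigma)\gamma(1-\theta)\gamma(\theta-\sigma).
\]
As $\sigma\to0$, the left-hand side is $\sigma^{-1}+\LL f_0(1)+o(1)$. The right-hand side is $\sigma^{-1}+2\psi(1)-\psi(\theta)-\psi(1-\theta)+o(1)$.
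\end{proof}

The next identity is the key step. It can be viewed as an infinitesimal Hermitian form of the classical Euler transform, which shifts the matrix $B$ in \eqref{okubo} by a scalar.

\begin{proposition}\label{key}
There is a number $c>0$ such that, on every line parallel to $e$,
\[
\LL G=2\,\xi^*(R+\log c)\,\xi .
\]
\end{proposition}

\begin{proof}
Write $\partial=\partial/\partial\lambda$. By \eqref{okubo}, $(\partial G)U=-GB$ and $\partial(GU)=G(1-B)$. Put
\[
K_\varepsilon(\mu)=\frac1{\pi(|\mu|^2+\varepsilon^2)},\qquad
\delta_\varepsilon(\mu)=\frac{\varepsilon^2}{\pi(|\mu|^2+\varepsilon^2)^2}.
\]
Then $\mu\,\partial K_\varepsilon=\delta_\varepsilon-K_\varepsilon$, and $\delta_\varepsilon$ is an approximate identity. Denote convolution by $\star$. Outside the singular points, $K_\varepsilon\star G+2G\log\varepsilon$ tends locally uniformly to the smooth function $\LL G$ as $\varepsilon\to0$.

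Using $U(\lambda)=U(z)+(\lambda-z)$ under the integral sign and integrating by parts, we find
\[
\partial(K_\varepsilon\star G)\,U=K_\varepsilon\star\partial(GU)+(\mu\,\partial K_\varepsilon)\star G=-(K_\varepsilon\star G)B+\delta_\varepsilon\star G .
\]
There are no boundary terms, by \eqref{bounds} and the decay of $G$. Add $2\log\varepsilon$ times the equation $(\partial G)U=-GB$ and let $\varepsilon\to0$. The result is
\[
(\partial\LL G)\,U=-(\LL G)B+G .
\]

Write $\LL G=\xi^*Y\xi$ with $Y$ Hermitian. The last equation becomes
\[
\partial Y=\xi U^{-1}\xi^{-1}=\omega(e)=2\,\partial R .
\]
So $Y_0=Y-2R$ is Hermitian and antiholomorphic, hence constant along each branch of $x(\lambda)$. Both $\LL G$ and $\xi^*R\xi$ are single-valued. Therefore $Y_0$ commutes with the monodromy group of $x(\lambda)$.

Now take the branch in \eqref{infinity}. Since $R(x(\rho))=R(y(\rho))+\log\rho$, we have
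\[
\rho^B\big(\LL G(\rho)-2G(\rho)\log\rho\big)\rho^B=\xi(y(\rho))^*\big(2R(y(\rho))+Y_0\big)\xi(y(\rho)).
\]
Apply Lemma~\ref{scaling} to each entry $G_{ij}$, with $s=(m_i+m_j)/h$. In the limit $\rho\to\infty$ we obtain
\[
\LL G^0(1)=\xi(y^0)^*\big(2R(y^0)+Y_0\big)\xi(y^0).
\]
Thus $Y_0$ is the same for all lines. For a generic line the monodromy group is $W$, by the theorem of Zariski type. By Schur's lemma $Y_0$ is a real scalar, which we write as $2\log c$. By equivariance it is then the same on every branch.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
By Theorem~\ref{local}, the polynomial $\det E_D$ has the same divisor as $\prod l_H^{k_H}$. This proves \eqref{AFS}.

Let $p\in D^\circ$, and use the notation of Lemma~\ref{exponents}. Choose an orthonormal basis $v_a$ of $D^\perp$ with $\Theta v_a=\theta_av_a$. Put $z_a=F(0)^{-1}v_a$ and $f=z_a^*Gz_a=\|\xi z_a\|^2$. Then $\xi z_a=\lambda^{-\Theta}(v_a+O(\lambda))$, where the error term is holomorphic. All eigenvalues of $\Theta$ are less than $1$. Hence, as $\rho\to+0$,
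\[
\rho^{\theta_a}\xi(\rho)z_a=v_a+O(\rho^\delta)\quad\text{for some }\delta>0,\qquad
\rho^{2\theta_a}f(\rho\lambda)\longrightarrow|\lambda|^{-2\theta_a},
\]
and the second limit holds with all derivatives. By Proposition~\ref{key},
\[
\LL f(\rho)-2f(\rho)\log\rho=2(\xi z_a)^*(R+\log c-\log\rho)(\xi z_a).
\]
Since $R=O(|\log\rho|)$, Lemma~\ref{scaling} gives
\[
v_a^*R(x(\rho))v_a=\log\rho-\log c-\varphi(\theta_a)+o(1).
\]
Summing over $a$, we get
\begin{equation}\label{normal}
\sum_av_a^*R(x(\rho))v_a=(n-d)(\log\rho-\log c)-\log\kappa(W_D)+o(1).
\end{equation}

The remaining part of $\tr R$, taken over an orthonormal basis of $D$, is
\[
r_D(x)=\sum_{\Pi\in\A\setminus\A^D}\nu_\Pi\|\alpha_\Pi|_D\|^2\log|\alpha_\Pi(x)| .
\]
It is continuous at $p$. We know that $|\Delta|=c_0\exp\tr R$ for some constant $c_0>0$. On the other hand, Lemma~\ref{kernel} gives
\[
\Delta(q+\rho e)=\det(U(q)+\rho)=\rho^{n-d}\big(\det E_D(p)+o(1)\big).
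\]
Comparing these with \eqref{normal}, we obtain
\[
|\det E_D(p)|=c_0\,c^{\,d-n}\,\kappa(W_D)^{-1}\exp r_D(p).
\]
The argument applies also to $D=\{0\}$, where the left-hand side is $1$. So $c_0=c^n\kappa(W)$, and \eqref{exact} follows. \qed

\section{Coxeter groups: signature}\label{sec:real}

We prove Theorem~\ref{real}. The case $n=1$ is immediate, so let $n\ge2$. The Coxeter plane, which we use below, plays a similar role in K.~Saito's study of the real orbit space \cite{Sa2}.

The pull-back of $\eta$ to the real form of $V$ is a real symmetric form with polynomial entries. On $C_I$ it vanishes on $D^\perp$ and is non-degenerate on $D$. So the numbers $n_\pm(I)$ of its positive and negative eigenvalues are constant on $C_I$, and
\begin{equation}\label{sum}
n_+(I)+n_-(I)=n-|I| .
\end{equation}
These eigenvalues are those of $U$. If $I\subset I'$, then $C_{I'}$ lies in the closure of $C_I$, and hence $n_\pm(I)\ge n_\pm(I')$.

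Partition $S$ into two sets $S_\pm$ of mutually orthogonal roots. The corresponding Coxeter plane contains unit vectors $p_\pm\in C_{S_\pm}$, and a subgroup of $W$ acts on it as the dihedral group of order $2h$ \cite[Section 3.17]{Hu}. On this plane every invariant of degree less than $h$ is a polynomial in $g(x,x)$. Hence $\varpi(p_-)=\varpi(p_+)+\tau e$ for some real $\tau$. Distinct points of the closed chamber are not conjugate, so $\tau\ne0$. Label the two sets so that $\tau>0$.

By Lemma~\ref{kernel}, zero is an eigenvalue of $U$ of multiplicity $|S_\pm|$ at $p_\pm$. The two matrices differ by $\tau$, and $|S_+|+|S_-|=n$. So all non-zero eigenvalues equal $\tau$ at $p_-$, and they equal $-\tau$ at $p_+$. Thus $n_-(S_-)=n_+(S_+)=0$.

By monotonicity $n_-(I\cup S_-)=0$, and therefore
\[
n_+(I)\ge n_+(I\cup S_-)=|S_+\setminus I| .
\]
In the same way $n_-(I)\ge|S_-\setminus I|$. By \eqref{sum}, both are equalities. This gives the signature, and the formula for $\det\eta_D$ follows from \eqref{exact}. \qed

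\section{Free multiarrangements}\label{sec:free}

We prove Theorem~\ref{free} by restricting the universal vector field of \cite{Yo,HMRS} to $D$. Define $\xi_0=\xi$ and $\xi_{j+1}=\xi_jU(j+1-B)^{-1}$. Induction using \eqref{okubo} gives
\begin{equation}\label{recursion}
(\partial_i\xi_j)\,U=\xi_j(j-B)C_i,\qquad\partial_i\xi_{j+1}=\xi_jC_i .
\end{equation}
For $j\ge1$ the matrix $\xi_j$ is polynomial on $V$, because $\xi U$ is.

So $\zeta=\xi_{m+1}e$ is an equivariant polynomial map $V\to V$ of degree $mh+1$. By \eqref{recursion}, its Jacobi matrix is $T=\xi_mJ$, and
\begin{equation}\label{dunkl}
dT=m\,T\omega .
\end{equation}
By equivariance, $\zeta$ preserves $D$ and each $H\in\A_D$. Let $T_D$ be the Jacobi matrix of $\zeta|_D$.

\begin{lemma}\label{invertible}
The matrix $T_D(p)$ is invertible for every $p\in D^\circ$.
\end{lemma}

\begin{proof}
Let $a\in V^*$ vanish on $D^\perp$ and on the image of $T_D(p)$. We must show that $a=0$. Consider the line through $q=\varpi(p)$. By Lemma~\ref{exponents} the rows $a\xi_j(\lambda)$ are holomorphic at $0$; let $a_j$ be their values there. Since $J(p)D=\im U(q)$, we have $a_mU(q)=0$.

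Let $Q$ be the projector onto $\ker U(q)$ along $\im U(q)$. Taking residues in $\xi^{-1}\partial\xi=-BU^{-1}$ gives $BQ=F(0)^{-1}\Theta F(0)$. So the eigenvalues of $BQ$ lie in $[0,1)$.

Suppose that $j\ge1$ and $a_jU(q)=0$. Then $a_jQ=a_j$. Multiplying $a_j(j-B)=a_{j-1}U(q)$ by $Q$, we get $a_jBQ=ja_j$. Hence $a_j=0$, and so $a_{j-1}U(q)=0$.

Descending, we reach $a_0U(q)=0$. Since $a_0J(p)=a$, this says that $a$ vanishes on $D$. Thus $a=0$.
\end{proof}

\begin{lemma}\label{order}
The polynomial $f_H=l_H\circ\zeta|_D$ vanishes along $H$ to order exactly $mk_H+1$.
\end{lemma}

\begin{proof}
The polynomial $f_H$ vanishes on $H$, and it is non-zero by Lemma~\ref{invertible}. Let $N\ge1$ be its order. Take $v\in D\cap H^\perp$ with $l_H(v)=1$. By \eqref{omega} and Lemma~\ref{weights}, on $D$ we have
\[
v*v=\sum_{H'\in\A_D}k_{H'}\frac{l_{H'}(v)}{l_{H'}(x)}P_{H'}v .
\]
This is $k_Hv/l_H$ plus a field regular at generic points of $H$. By \eqref{dunkl}, $\partial_v^2f_H=m\,\partial_{v*v}f_H$. Comparing the coefficients of $l_H^{N-2}$ gives $N(N-1)=mk_HN$.
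\end{proof}

\begin{proof}[Proof of Theorem~\ref{free}]
For a polynomial field $\chi$ on $D$ we have $(T_D\chi)(l_H)=\chi(f_H)$. By Lemma~\ref{order} this is divisible by $l_H^{mk_H}$. It is divisible by $l_H^{mk_H+1}$ exactly when $l_H$ divides $\chi(l_H)$.

The $d$ columns of $T_D$ therefore lie in $\Der(\A_D,m\mathbf k)$. They are independent by Lemma~\ref{invertible}. Their degrees add up to $mhd$, which equals $m\sum k_H$ by Lemma~\ref{weights}. By the Saito--Ziegler criterion \cite{Zi} they form a basis.

So $\chi\mapsto T_D\chi$ is an isomorphism from $\Der(\A_D,0)$ onto $\Der(\A_D,m\mathbf k)$. By the first paragraph, it maps $\Der(\A_D,\epsilon)$ onto $\Der(\A_D,m\mathbf k+\epsilon)$.
\end{proof}

\section{Concluding remarks}

For Coxeter groups the restricted Saito determinant is now known exactly. For the other well-generated groups, Theorem~\ref{main} determines the polynomial $\det E_D$ up to a constant of modulus one. We have not computed this phase, which depends on a choice of phases for $e$ and for the forms $l_H$.

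In Theorem~\ref{affine} we have not determined the constant or the linear function $\ell$. Proposition~\ref{key} does not apply there as it stands, since the analogue of $B$ has the eigenvalues $0$ and $1$. It would be interesting to extend the proposition to that case.

\end{document}
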